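\documentclass[11pt]{article}
\usepackage{fullpage, amssymb, amsthm, amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand\vph{\varphi}
\newcommand\chisl{\chi^{\star}_{\ell}}
\newcommand\chisc{\chi^{\star}_{c}}
\newcommand\oX{\overline{X}}
\newcommand\oY{\overline{Y}}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\title{Planar Graphs Have List Packing Number and\\ Correspondence Packing Number at Most 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The list packing number $\chisl(G)$ is the least $k$ such that, whenever the vertices of $G$ are given lists of size $k$, these lists can be partitioned into $k$ proper colorings. Its analogue for correspondence coloring is $\chisc(G)$. We show that $\chisl(G)\le\chisc(G)\le 7$ for every planar graph $G$, and more generally for every $K_5$-minor-free graph, even when the packing is prescribed on a triangle. The best previous bound was 8. For $\chisc$ the new bound is within 1 of optimal. The proof uses no computer assistance.
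\end{abstract}

\section{Definitions and Introduction}

All graphs are finite and simple unless we say otherwise, and $[k]:=\{1,\ldots,k\}$. A \emph{$k$-assignment} $L$ equips each vertex $v$ of a graph $G$ with a list $L(v)$ of $k$ colors. List coloring asks for one proper coloring from these lists. List packing, introduced by Cambie, Cames van Batenburg, Davies, and Kang~\cite{CCvBDK}, asks for $k$ such colorings that together use every color of every list. The \emph{list packing number} $\chisl(G)$ is the least $k$ for which this is possible for every $k$-assignment.

We work in the more general setting of correspondence coloring~\cite{DP}. A \emph{$k$-cover} of $G$ specifies a permutation $\sigma_{uv}$ of $[k]$ for each ordered pair of adjacent vertices, with $\sigma_{vu}=\sigma_{uv}^{-1}$. A \emph{coloring} is a map $\vph:V(G)\to[k]$ with $\vph(v)\ne\sigma_{uv}(\vph(u))$ for every edge $uv$. A \emph{packing} is a sequence of colorings $\vph_1,\ldots,\vph_k$ that take $k$ different values at each vertex. The \emph{correspondence packing number} $\chisc(G)$ is the least $k$ such that every $k$-cover has a packing. Covers with more colors then have packings too, as we see by removing one coloring at a time. Every list assignment can be modeled by a cover, so $\chisl(G)\le\chisc(G)$.

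The problem of bounding these parameters for planar graphs was raised in~\cite{CCvBDK}, where degeneracy gave the bound 10. Cranston and Smith-Roberge~\cite{CSR} and, independently, Cambie, Cames van Batenburg, and Zhu~\cite{CCvBZ} lowered it to 8. The latter authors recently gave a short third proof of the bound 8 through arboricity, and observed that their method cannot go lower~\cite{CCvBZ2}. Whether 7 suffices, even for list packing, is asked in~\cite[Problem~2.7]{workshop}. We answer this question.

\begin{thm}\label{planar-thm}
Every planar graph $G$ satisfies $\chisl(G)\le\chisc(G)\le 7$.
\end{thm}

This is a special case of the following extension theorem, in which the clique may be empty.

\begin{thm}\label{K5-thm}
Let $G$ be a $K_5$-minor-free graph with a 7-cover, and let $T$ be a clique in $G$ with at most 3 vertices. Every packing of $T$ extends to a packing of $G$.
\end{thm}

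Cames van Batenburg, Cranston, and Kardo\v{s}~\cite{CvBCK} conjectured that $\chisc(G)\le 6$ for all $K_5$-minor-free graphs. That would be best possible even for planar graphs; see Example~\ref{lower-ex}. So for both classes the maximum of $\chisc$ is either 6 or 7. We have not been able to decide which.

Theorem~\ref{K5-thm} also has a consequence for flexibility. Given a 7-assignment of a $K_5$-minor-free graph, pick one coloring of a packing uniformly at random. Each vertex receives each color of its list with probability $1/7$. In the language of Dvo\v{r}\'ak, Norin, and Postle~\cite{DNP}, the graph is weighted $\epsilon$-flexible with $\epsilon=1/7$, which is the largest possible value. For planar graphs they obtained $\epsilon=7^{-36}$, and this was later improved to $2^{-7}$; see~\cite{CvBCK}.

Our proof builds on that in~\cite{CSR}. As there, we find a triangle whose vertices have small degree, and we repack it by studying matchings in auxiliary bipartite graphs. We add two ingredients. First, we identify two neighbors of a vertex, so that they impose the same constraint on it. Identification in correspondence coloring is due to Dvo\v{r}\'ak and Postle~\cite{DP}. Second, we show that two bipartite graphs with parts of size 7 and minimum degree at least 3, each having a 1-factor, have disjoint 1-factors in all but two situations (Lemma~\ref{pair-lem}).

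Section~\ref{planar-sec} proves Theorems~\ref{planar-thm} and~\ref{K5-thm} from three lemmas on matchings, which are proved in Section~\ref{matching-sec}. Section~\ref{open-sec} lists open problems.

\subsection{Key Tools and Examples}

The following framework comes from~\cite{CCvBDK,CSR}.

\begin{defn}
Fix a copy of $K_{k,k}$. The vertices of one part, called \emph{rows}, represent the colorings $\vph_1,\ldots,\vph_k$. Those of the other part, called \emph{columns}, represent the colors. A \emph{$(k,t)$-bigraph} is a spanning subgraph of $K_{k,k}$ with minimum degree at least $t$. A permutation of the colors acts on the edges of $K_{k,k}$ by permuting columns. Thus a packing is a choice of a 1-factor $M_v$ of $K_{k,k}$ for each vertex $v$, such that $\sigma_{uv}(M_u)\cap M_v=\emptyset$ for each edge $uv$.

Given a packing of an induced subgraph and an unpacked vertex $v$, form $H_v$ from $K_{k,k}$ by deleting $\sigma_{uv}(M_u)$ for each packed neighbor $u$.
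\end{defn}

The extensions of the packing to $v$ are the 1-factors of $H_v$. If $v$ has at most $t$ packed neighbors, then $H_v$ is a $(k,k-t)$-bigraph. We may always rename the colors at a vertex, updating the permutations on its edges; this gives an equivalent cover.

Now let $k=7$. A \emph{block} $(X,Y)$ consists of a set $X$ of rows and a set $Y$ of columns with $|X|+|Y|=8$. It is \emph{square} if $|X|=|Y|=4$. Its \emph{edges}, in a given bigraph, are those joining $X$ to $Y$. We write $\oX$ and $\oY$ for the sets of remaining rows and columns. An edge of a bigraph with a 1-factor is \emph{forced} if it lies in every 1-factor.

\begin{prop}\label{hall-prop}
A spanning subgraph of $K_{7,7}$ has a 1-factor if and only if each block has an edge. So a forced edge is the only edge of some block. In a $(7,3)$-bigraph, each block that is not square has at least 3 edges. In a $(7,4)$-bigraph, each block has at least 4 edges, so there is a 1-factor.
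\end{prop}
\begin{proof}
The first statement is Hall's Theorem. If $(X,Y)$ is a block of a $(7,t)$-bigraph, then each row of $X$ has at least $t+1-|X|$ neighbors in $Y$. By symmetry we may take $|X|\le 4$, and the bounds follow.
\end{proof}

The existence of a planar graph with $\chisc=6$ is announced in~\cite{CCvBZ2}, where it is credited to forthcoming work. We claim no priority for it. We give a short construction to illustrate the definitions.

\begin{example}\label{lower-ex}
Some planar graph has a 5-cover with no packing.
\end{example}
\begin{proof}
Start with an edge $uv$. For each packing $(M_u,M_v)$ of this edge, we attach a gadget to which it does not extend. The gadget has a path $w_1\cdots w_{13}$ that is complete to $\{u,v\}$, and a vertex of degree 3 inside each triangle $uw_iw_{i+1}$ and $vw_iw_{i+1}$. The resulting graph is planar.

Put the identity on the edges of the path. Choose the permutations on the edges $uw_i$ and $vw_i$ so that, given $(M_u,M_v)$, each $H_{w_i}$ is the complement of the same 2-factor $C_6+C_4$. This bigraph consists of a $K_{3,2}$, a $K_{2,3}$, and a matching between their parts of size 3. Number the edges of this matching 1, 2, 3. A 1-factor uses exactly one of them, say $j$, and is described by two orderings of $[3]$ that begin with $j$: one records its edges in $K_{3,2}$, and the other its edges in $K_{2,3}$. The parities of these orderings split the twelve 1-factors into four classes of size 3. Orderings of $[3]$ that differ in every position have equal parity, so in a packing all $M_{w_i}$ lie in one class.

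A vertex of degree 3 can exclude any one choice of 1-factors at its neighbors: choose its permutations so that this choice deletes all edges between three rows and three columns. So for each $i\in[12]$ we can exclude two values of $(M_{w_i},M_{w_{i+1}})$. Devote three consecutive edges of the path to each class $\{P,Q,R\}$. On the first exclude $(P,R)$ and $(Q,R)$, on the second $(P,Q)$ and $(Q,P)$, and on the third $(R,P)$ and $(R,Q)$. Now no class can be used.
\end{proof}

\section{Planar Graphs with Lists of Size 7}
\label{planar-sec}

We need three lemmas, whose proofs we postpone to Section~\ref{matching-sec}.

\begin{lem}\label{forced-lem}
\leavevmode
\begin{enumerate}
\item[(1)] A $(7,2)$-bigraph with a 1-factor has at most 3 forced edges.
\item[(2)] Let $H$ be a $(7,3)$-bigraph, and let $J$ be a set of edges such that $H-J$ has a 1-factor. If $|J|\le1$, then $H-J$ has at most 1 forced edge. If $|J|=2$, then it has at most 3.
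\end{enumerate}
\end{lem}

\begin{lem}\label{trap-lem}
For each $(7,4)$-bigraph $H$, there is a set $Z$ of 4 edges of $K_{7,7}$ such that $H-M$ has a 1-factor for every matching $M$ with $Z\not\subseteq M$.
\end{lem}

We call such a set $Z$ a \emph{trap} for $H$.

\begin{lem}\label{triangle-lem}
Fix a 7-cover of a triangle $uvw$. Let $H_u$ and $H_v$ be $(7,4)$-bigraphs, let $H_w$ be a $(7,3)$-bigraph with a 1-factor, and let $Z$ be any set of 4 edges of $K_{7,7}$. The triangle has a packing with $M_u\subseteq H_u$, $M_v\subseteq H_v$, $M_w\subseteq H_w$, and $Z\not\subseteq M_w$.
\end{lem}

Borodin~\cite{borodin} showed that a planar graph with minimum degree 5 has a triangle with degree sum at most 17, and this is the structural result used in~\cite{CSR}. We need a variant that allows vertices of degree 4 and avoids short separating cycles, so we give a direct discharging argument.

\begin{thm}\label{ext-thm}
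Let $G$ be a planar graph with a 7-cover, and let $T$ be a clique in $G$ with at most 3 vertices. Every packing of $T$ extends to a packing of $G$.
\end{thm}

\begin{proof}
Take a counterexample with as few vertices as possible. By Proposition~\ref{hall-prop}, a packing extends to any vertex with at most 3 packed neighbors. So $|V(G)|\ge5$. By adding edges, with arbitrary permutations, we assume that $G$ is a triangulation. By packing more vertices, we assume that $T$ is a triangle. All packings below extend the given packing of $T$.

If $G$ has a separating triangle, then by minimality we can extend the packing first to a side containing $T$, together with that triangle, and then to the other side. So $G$ has no separating triangle. Hence every triangle bounds a face, every separating 4-cycle is induced, and the neighbors of each vertex induce a cycle, which we call its \emph{link}. Draw $G$ with $T$ bounding the outer face.

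If some separating 4-cycle has at least two vertices inside it, then let $C$ be such a cycle with as few vertices inside as possible. Otherwise let $C:=T$. Let $W$ be the set of vertices inside $C$; it is nonempty and disjoint from $T$. In this proof, a \emph{$d$-vertex} is a vertex \emph{of $W$} with degree $d$ in $G$. By minimality, each vertex of $W$ has degree at least 4.

\begin{clm}\label{merge-clm}
Let $x$ be a 6-vertex or a 7-vertex, and let $a$ and $c$ be at distance 3 on its link. Let $S\subseteq W\setminus\{a,c\}$ induce a connected subgraph that contains a neighbor of $a$ and a neighbor of $c$. Then $G-S$ has a packing with $\sigma_{ax}(M_a)=\sigma_{cx}(M_c)$.
\end{clm}

Since the link is induced, $a$ and $c$ are nonadjacent. We show that $x$ is their only common neighbor. Suppose $t$ is another. If $t$ lies outside $C$, then $a$ and $c$ are opposite vertices of the 4-cycle $C$, and we replace $t$ by a vertex of $C$. As $C$ is induced, the cycle $axct$ now lies in the closed disk bounded by $C$. Since the link is induced, it does not contain $t$. So $axct$ has at least two neighbors of $x$ on each side. All vertices inside it belong to $W-x$, which contradicts the choice of $C$.

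At most one of $a$ and $c$ lies in $T$; say $c\notin T$. Rename the colors at $c$ so that $\sigma_{cx}=\sigma_{ax}$. Delete $S$ and identify $a$ with $c$. The result is a minor of $G$, so it is planar. It has no loops. Its only possible parallel edges are $ax$ and $cx$, when $x\notin S$; these carry the same permutation, so we keep just one. By minimality this graph has a packing. Giving the 1-factor of the identified vertex to both $a$ and $c$ proves the claim.

\begin{clm}\label{four-clm}
No 4-vertex is adjacent to a $d$-vertex with $d\le 6$.
\end{clm}

Suppose a 4-vertex $v$ is adjacent to such a vertex $w$. Pack $G-v$, and unpack $w$. Now $H_w$ is a $(7,2)$-bigraph with a 1-factor, and $H_v$ is a $(7,4)$-bigraph. Let $Z$ be a trap for $H_v$. By Lemma~\ref{forced-lem}(1), we can repack $w$ so that $\sigma_{vw}(Z)\not\subseteq M_w$. This packing extends to $v$, a contradiction.

\begin{clm}\label{seven-clm}
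A 7-vertex adjacent to two 4-vertices is adjacent to no further 4-vertex and to no 5-vertex.
\end{clm}

Suppose a 7-vertex $x$ has distinct neighbors $z_1,z_2,v$, where $z_1,z_2$ are 4-vertices and $v$ is a 4-vertex or a 5-vertex. These three are pairwise nonadjacent by Claim~\ref{four-clm}. The pairs at distance 3 on the link of $x$ form a 7-cycle, which has no independent set of size 4. So two of the other four neighbors of $x$ are at distance 3 on the link. Apply Claim~\ref{merge-clm} to them with $S=\{x\}$, and unpack $z_1,z_2,v$.

The four packed neighbors of $x$ delete at most three distinct 1-factors. So $H_x$ is a $(7,4)$-bigraph, as are $H_{z_1}$ and $H_{z_2}$. Let $Z,Z_1,Z_2$ be respective traps. Also, $H_v$ is a $(7,3)$-bigraph with a 1-factor. By Lemma~\ref{forced-lem}(2), we can pack $v$ so that $\sigma_{xv}(Z)\not\subseteq M_v$. The new $H_x$ is a $(7,3)$-bigraph with a 1-factor. By two more applications of Lemma~\ref{forced-lem}(2), it has a 1-factor that omits an edge of $\sigma_{z_1x}(Z_1)$ and an edge of $\sigma_{z_2x}(Z_2)$. We use it at $x$ and extend to $z_1$ and $z_2$, a contradiction.

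\begin{clm}\label{tri-clm}
There is no triangle $uvw$ in which $v$ is a 5-vertex and either
\begin{enumerate}
\item[(a)] $u$ is a 5-vertex or a 6-vertex, and $w$ is a 5-vertex, a 6-vertex, or a 7-vertex adjacent to a 4-vertex; or
\item[(b)] $u$ is a 5-vertex and $w$ is a 7-vertex.
\end{enumerate}
\end{clm}

Suppose (a) holds. If $d(u)=5$, then pack $G-u$ by minimality. If $d(u)=6$, then the link of $u$ contains a path $avwc$, and we pack $G-u$ by Claim~\ref{merge-clm}, with $x=u$ and $S=\{u\}$. Unpack $v$ and $w$. If $d(w)=7$, then also unpack a 4-vertex $z$ adjacent to $w$; by Claim~\ref{four-clm}, it is adjacent to neither $u$ nor $v$. Now $H_u$ and $H_v$ are $(7,4)$-bigraphs, and $H_w$ is a $(7,3)$-bigraph that contains the former $M_w$. Pack the triangle by Lemma~\ref{triangle-lem}. When $z$ exists, take $Z$ to be the image under $\sigma_{zw}$ of a trap for $H_z$, so that the packing extends to $z$. This packs $G$, a contradiction.

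Suppose (b) holds. The link of $w$ contains a path $auvc$. Apply Claim~\ref{merge-clm} with $x=w$ and $S=\{u,v\}$, and unpack $w$. Its five packed neighbors delete at most four distinct 1-factors, so $H_w$ is a $(7,3)$-bigraph that contains the former $M_w$. Again Lemma~\ref{triangle-lem} completes the packing. This proves the claim.

\medskip
We finish by discharging. A vertex is \emph{small} if it is a 4-vertex or a 5-vertex. It is \emph{big} if it lies on $C$ or is a $d$-vertex with $d\ge 8$. Each $v\in W$ starts with charge $d(v)-6$, and we apply two rules.
\begin{enumerate}
\item[(R1)] For each incident face that contains a small vertex, a big vertex gives $1/4$, divided equally among the small vertices of that face.
\item[(R2)] A 7-vertex gives $1/2$ to each adjacent 4-vertex. To each adjacent 5-vertex it gives $1/4$ if it is adjacent to some 4-vertex, and $1/3$ otherwise.
\end{enumerate}
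Thus a big vertex gives a small neighbor $1/2$, $3/8$, or $1/4$, according as 0, 1, or 2 of their common neighbors are small.

Let $m$ be the number of edges between $C$ and $W$. Euler's formula for the triangulated disk gives
\[
\sum_{v\in W}(d(v)-6)=2|V(C)|-6-m.
\]
The vertices of $C$ give at most $m/2$, so the final charges on $W$ sum to at most $2|V(C)|-6-m/2$. This is negative if $C=T$. If $C$ is a 4-cycle, then each of its vertices has a neighbor in $W$, as $C$ is induced. If each had exactly one, then these neighbors would coincide and $|W|=1$. So $m\ge5$, and again the sum is negative. For a contradiction, we show that each $v\in W$ ends with nonnegative charge.

If $d(v)\ge8$, then $v$ gives at most $d(v)/4\le d(v)-6$. If $d(v)=7$, then its small neighbors are pairwise nonadjacent, by Claims~\ref{four-clm} and~\ref{tri-clm}(b), so it has at most three. By Claim~\ref{seven-clm}, it gives at most $\max\{3\cdot\frac13,\ \frac12+2\cdot\frac14,\ 2\cdot\frac12\}=1$. A 6-vertex keeps charge 0. By Claim~\ref{four-clm}, a 4-vertex receives $1/2$ from each neighbor.

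Finally, let $d(v)=5$. Call a neighbor of $v$ \emph{poor} if it is a 5-vertex or a 6-vertex. Each other neighbor gives $v$ at least $1/4$, so we may assume that at least two neighbors are poor. By Claim~\ref{tri-clm}(a), no two poor neighbors are adjacent. So we can write the link as $v_1\cdots v_5$, where exactly $v_1$ and $v_3$ are poor. If both are 5-vertices, then $v_2,v_4,v_5$ are big by Claim~\ref{tri-clm}(b), and $v$ receives $\frac14+\frac38+\frac38=1$. Otherwise, each big vertex among $v_2,v_4,v_5$ gives at least $3/8$, and each 7-vertex among them gives $1/3$ by Claim~\ref{tri-clm}(a). So $v$ receives at least 1.
\end{proof}

Theorem~\ref{planar-thm} follows at once. We pass to $K_5$-minor-free graphs in the same way as~\cite{CvBCK}.

\begin{proof}[Proof of Theorem~\ref{K5-thm}]
We use induction on $|V(G)|$, and may assume that $G$ is edge-maximal with no $K_5$-minor. By Wagner's Theorem~\cite{wagner}, either $G$ is planar, or $G$ is the M\"obius ladder on 8 vertices, or $G$ is the union of two proper induced subgraphs $G_1$ and $G_2$ that meet in a clique with at most 3 vertices. In the first case we use Theorem~\ref{ext-thm}. In the second case $G$ is 3-regular, so we pack its vertices one at a time. In the third case we may assume $T\subseteq G_1$, and by induction we extend the packing to $G_1$ and then to $G_2$.
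\end{proof}

\section{Lemmas on Matchings: (7,3)- and (7,4)-Bigraphs}
\label{matching-sec}

We first prove Lemmas~\ref{forced-lem} and~\ref{trap-lem}. The rest of the section leads to Lemma~\ref{triangle-lem}.

\begin{proof}[Proof of Lemma~\ref{forced-lem}]
Let $\{a_ib_i:i\in[7]\}$ be a 1-factor of the bigraph in question, which in (2) is $H-J$. Form a digraph on $[7]$ with an arc $ij$ for each edge $a_ib_j$ with $i\ne j$. The edge $a_ib_i$ is forced exactly when $\{i\}$ is a strong component. We may assume that there are at least two strong components, and we order them so that all arcs between components go forward.

In (1), all indegrees and outdegrees are positive. So the first and last components each have at least 2 vertices.

In (2), all indegrees and outdegrees are at least 2 before we delete $J$. So before that deletion, each set of 1 or 2 vertices is entered by at least 2 arcs and left by at least 2 arcs. If $|J|\le1$, then the first and last components therefore each have at least 3 vertices. Now suppose that $|J|=2$ and that at least 4 components are singletons. At most one component is not a singleton, so by symmetry the last two are singletons. These two vertices are the tails of at most one arc in total. But they are the tails of at least $4-|J|=2$ arcs, a contradiction.
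\end{proof}

In a $(7,4)$-bigraph, call a vertex set \emph{thin} if it is either a square block with at most 5 edges, or a set of 5 rows and 5 columns that induces at most 10 edges. A thin set of the second kind induces a 2-regular graph, since each of its vertices has at least 2 neighbors in it.

\begin{lem}\label{thin-lem}
If a $(7,4)$-bigraph $H$ has more than one thin set, then it has exactly two. Both are square blocks with 5 edges, and they have no common edge.
\end{lem}
\begin{proof}
Let $F:=K_{7,7}-E(H)$. Add a new vertex to $F$, joined to each old vertex by enough parallel edges to make the degree of that old vertex 3. For a set $U$ of old vertices, the number of edges of $F$ leaving $U$ is $f(U):=3|U|-2|E(F[U])|$. A bipartite graph on $1,2,3,4,5$ vertices has at most $0,1,2,4,6$ edges, respectively. So $f(U)\ge3$ when $1\le|U|\le5$. A square block with $r$ edges in $H$ has $f=2r-8$, and a thin set of size 10 has $f=0$.

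Let $S$ and $S'$ be distinct thin sets. Like every cut function, $f$ satisfies
\[
f(S\setminus S')+f(S'\setminus S)\le f(S)+f(S')
\quad\text{and}\quad
f(S\cap S')\le f(S)+f(S').
\]
Suppose $|S|=10$, so the right sides are at most 2. As $|S'\setminus S|\le4$, we get $S'\subset S$. But then $|S\setminus S'|=2$, a contradiction. So both sets are square blocks, and the right sides are at most 4. One of $S\setminus S'$ and $S'\setminus S$ has $f\le2$, and thus has at least 6 vertices. Any two square blocks share a row and a column, so $S\cap S'$ consists of exactly one row and one column. By the second inequality, these are adjacent in $F$, and $f(S)=f(S')=2$. Finally, a set of 7 rows has no three subsets of size 4 that pairwise share just one row.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{trap-lem}]
If $H-M$ has no 1-factor, then by Proposition~\ref{hall-prop} some square block of $H$ has exactly 4 edges, all in $M$. By Lemma~\ref{thin-lem}, at most one square block has 4 edges. Let $Z$ be its edge set if it exists, and otherwise choose $Z$ arbitrarily.
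\end{proof}

In a $(7,3)$-bigraph, different matchings may destroy all 1-factors by emptying different blocks. We will show that a few edges meet all of these blocks.

\begin{defn}
Let $H$ be a $(7,3)$-bigraph. A \emph{barrier} is a block whose edges form a matching. A \emph{guard} is a set $P$ of edges such that $H-M$ has a 1-factor for every matching $M$ disjoint from $P$. We call $H$ \emph{exceptional} if some 5 rows and 5 columns induce a graph with maximum degree at most 1.
\end{defn}

By Proposition~\ref{hall-prop}, a set is a guard if and only if it contains an edge of every barrier. A 4-cycle retains a 1-factor when we delete any matching. So if $H$ has a spanning subgraph $2C_4+3K_2$, then the three isolated edges form a guard. If $H$ is exceptional, then its 5 rows and 5 columns induce a matching of size 5, these rows are complete to the other 2 columns, and these columns are complete to the other 2 rows. So any three edges of that matching form a guard.

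In a barrier $(X,Y)$, each row of $X$ has at least 2 neighbors in $\oY$, and each column of $Y$ has at least 2 in $\oX$. So $3\le|X|\le5$. If $|X|=3$, then we call $(X,Y)$ a \emph{row barrier} with \emph{core} $\oY$. Its three rows have degree 3, are complete to the core, and have distinct third neighbors. In particular, $X$ determines the barrier. \emph{Column barriers} are defined symmetrically.

\begin{lem}\label{small-lem}
If a block of a $(7,3)$-bigraph has at most 2 edges, then each of its edges is by itself a guard. In particular, a forced edge is a guard.
\end{lem}
\begin{proof}
The block $(X,Y)$ is square by Proposition~\ref{hall-prop}. Let $xy$ be one of its edges. The rows of $X-x$ have at most one edge to $Y$, so they have at least 8 edges to $\oY$. Likewise, at least 8 edges join $Y-y$ to $\oX$. It remains to note that $K_{3,3}$ retains a 1-factor when we delete one edge and one matching. This follows from Hall's Theorem, since the deleted edges contain neither $K_{1,3}$ nor $K_{2,2}$.
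\end{proof}

\begin{lem}\label{nosquare-lem}
A $(7,3)$-bigraph with no square barrier has at most 2 barriers.
\end{lem}
\begin{proof}
Consider two row barriers, with row sets $R,R'$ and cores $K,K'$. Suppose $|R\cap R'|=2$; then $K=K'$. The rows of $R\cup R'$, together with the four columns not adjacent to the row of $R'\setminus R$, form a square barrier, a contradiction. Suppose $R\cap R'=\{t\}$, and let $Y$ consist of the four columns not adjacent to $t$. Each row of $X:=(R\cup R')-t$ has at most one neighbor in $Y$. Each column of $Y$ has a neighbor in $X$, since only two rows lie outside $R\cup R'$. So $(X,Y)$ is a square barrier, again a contradiction.

Thus distinct row barriers have disjoint row sets, and there are at most two. By symmetry, it suffices to show that if there are two, then there is no column barrier. Each column outside $K\cup K'$ must be adjacent to exactly one row of $R$, exactly one row of $R'$, and the seventh row. So there are exactly three such columns, they are the third neighbors of the rows of both $R$ and $R'$, and $K\cap K'=\emptyset$. Hence two columns of degree 3 can have two common neighbors only if they form $K$ or $K'$. So there is no column barrier.
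\end{proof}

Square barriers $(X,Y)$ and $(X',Y')$ \emph{cross} if $|X\cap X'|=|Y\cap Y'|=2$.

\begin{lem}\label{cross-lem}
Let $(X,Y)$ be a square barrier in a $(7,3)$-bigraph, with edge set $N$.
\begin{enumerate}
\item[(1)] Each barrier that does not cross $(X,Y)$ contains all but at most 2 edges of $N$.
\item[(2)] Suppose $(X',Y')$ crosses $(X,Y)$. Each row of $X\cap X'$ has exactly three neighbors: one in $Y\setminus Y'$, one in $Y'\setminus Y$, and the column outside $Y\cup Y'$. The symmetric statement holds for each column of $Y\cap Y'$. Moreover, $|N|=4$ and every barrier is square.
\end{enumerate}
\end{lem}
\begin{proof}
First consider a row barrier with rows $t_1,t_2,t_3$ and core $K$. Suppose two of its rows, say $t_1$ and $t_2$, lie in $\oX$. Each column of $Y$ has at least two neighbors in $\oX$, so it is adjacent to $t_1$ or $t_2$. Hence $Y$ consists of $K$ and the third neighbors of $t_1$ and $t_2$. Now $t_3$ has two neighbors in $Y$, so $\oX=\{t_1,t_2,t_3\}$. But then the third neighbor of $t_1$ has only one neighbor in $\oX$, a contradiction. So at least two of the $t_i$ lie in $X$, which implies $K\cap Y=\emptyset$. The row barrier thus contains all of $Y$ and at least two rows of $X$. This proves (1) for row barriers, and by symmetry for column barriers.

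Now let $(X',Y')$ be a square barrier. The set $X\cap X'$ is nonempty, and each of its rows has at most one neighbor in each of $Y$ and $Y'$. So some column lies outside $Y\cup Y'$; that is, $|Y\cap Y'|\ge2$. Similarly, $|X\cap X'|\ge2$. If $|Y\cap Y'|=2$, then each row of $X\cap X'$ has the neighbors described in (2). Their neighbors in $Y\setminus Y'$ are distinct, so $|X\cap X'|=2$. The same holds with rows and columns exchanged. So if the barriers do not cross, then they share at least 3 rows and at least 3 columns, which proves (1).

If they cross, then $N$ has two edges from $X\cap X'$ to $Y\setminus Y'$ and two from $Y\cap Y'$ to $X\setminus X'$, so $|N|=4$. By the first paragraph, the core of a row barrier would avoid $Y\cup Y'$, but only one column does so. Thus there is no row barrier, and by symmetry no column barrier.
\end{proof}

For a square barrier $(X,Y)$ with edge set $N$, we write $X=\{x_1,\ldots,x_4\}$ and $Y=\{y_1,\ldots,y_4\}$, labeled so that $N$ consists of the edges $e_i:=x_iy_i$ with $i\le|N|$. One vertex set \emph{dominates} another if each vertex of the second has a neighbor in the first.

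\begin{lem}\label{complete-lem}
Let $(X,Y)$ be a square barrier in a $(7,3)$-bigraph $H$, with $|N|\ge3$. Let $M$ be a matching with $N\setminus M=\{e_1,e_2\}$. If, in $H-M$, either $\{y_3,y_4\}$ dominates $\oX$ or $\{x_3,x_4\}$ dominates $\oY$, then $H-M$ has a 1-factor.
\end{lem}
\begin{proof}
We work in $H-M$, which has minimum degree at least 2. Each of $x_3,x_4$ has at least two neighbors in $\oY$, and each of $x_1,x_2$ has at least one. The same holds for the $y_i$ and $\oX$. By symmetry, assume $\{y_3,y_4\}$ dominates $\oX$. Then $y_3,y_4$ can be matched onto any two rows of $\oX$.

We can match $x_3,x_4$ into $\oY$ so that the remaining column $b$ has a neighbor other than $x_3,x_4$. Indeed, if they dominate $\oY$, then let $b$ be a neighbor of $x_2$; otherwise let $b$ be the column they both miss. If $b$ has a neighbor $a\in\oX$, then add $e_1,e_2,ab$. Otherwise, by symmetry, $b$ is adjacent to $x_2$, and we add $e_1,x_2b,ay_2$ for some $a\in\oX$. In both cases we finish by matching $y_3,y_4$ onto $\oX-a$.
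\end{proof}

\begin{lem}\label{guard-lem}
If $H$ is a $(7,3)$-bigraph with a 1-factor, then at least one of the following holds.
\begin{enumerate}
\item[(i)] $H$ has a guard of size at most 2.
\item[(ii)] $H$ is exceptional.
\item[(iii)] Every barrier of $H$ has 4 edges, and some matching of size 3 is a guard.
\end{enumerate}
\end{lem}
\begin{proof}
Every barrier has an edge. By Lemmas~\ref{small-lem} and~\ref{nosquare-lem}, we may assume that $H$ has a square barrier, and that each square barrier has 3 or 4 edges. Recall that each $x_i$ misses at most one column of $\oY$, and each $y_i$ misses at most one row of $\oX$.

\textbf{Case 1: Some square barrier $(X,Y)$ has 4 edges and is crossed by no barrier.}
If a column $b\in\oY$ has no neighbor in $X$ and a row $a\in\oX$ has no neighbor in $Y$, then $X+a$ and $Y+b$ show that $H$ is exceptional. So by symmetry we assume that $Y$ dominates $\oX$. Then two of its columns, say $y_3$ and $y_4$, dominate $\oX$. Suppose the edge set $M$ of some barrier avoids $e_1$ and $e_2$. By Lemma~\ref{cross-lem}(1), it contains $e_3$ and $e_4$. So $\{y_3,y_4\}$ still dominates $\oX$ in $H-M$, and Lemma~\ref{complete-lem} gives a 1-factor of $H-M$, a contradiction. Thus $\{e_1,e_2\}$ is a guard.

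\textbf{Case 2: Some square barrier $(X,Y)$ has 3 edges.}
Here $x_4$ is complete to $\oY$ and $y_4$ is complete to $\oX$. Suppose $x_1,x_2,x_3$ all miss a column $b\in\oY$. Then $(X,Y-y_4+b)$ is a square barrier with 4 edges, and $(X-x_4,Y+b)$ is a row barrier. By Lemma~\ref{cross-lem}(2), Case~1 applies. So we assume that $\{x_1,x_2,x_3\}$ dominates $\oY$, and likewise that $\{y_1,y_2,y_3\}$ dominates $\oX$. Permute the indices 1, 2, 3 so that the column of $\oY$ missed by $x_3$, if any, is adjacent to both $x_1$ and $x_2$.

Suppose the edge set $M$ of some barrier avoids $e_1$ and $e_2$. By Lemma~\ref{cross-lem}, it contains $e_3$. By Lemma~\ref{complete-lem}, in $H-M$ both $x_3$ and $x_4$ miss some $b\in\oY$, and both $y_3$ and $y_4$ miss some $a\in\oX$. Hence $x_4b,ay_4\in M$. Also $x_3b,ay_3\notin E(H)$, since $e_3\in M$. So in $H$ the column $b$ is adjacent to both $x_1$ and $x_2$, and the row $a$ is adjacent to $y_1$ or $y_2$, say to $y_2$. Neither $x_2b$ nor $ay_2$ lies in the matching $M$. These two edges and $e_1$ extend to a 1-factor of $H-M$, since in that graph $\{x_3,x_4\}$ is complete to $\oY-b$ and $\{y_3,y_4\}$ is complete to $\oX-a$. This contradiction shows that $\{e_1,e_2\}$ is a guard.

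\textbf{Case 3: Every square barrier has 4 edges and is crossed by some barrier.}
By Lemma~\ref{cross-lem}(2), all barriers are square. So we need only find the guard in (iii). Fix a barrier $(X,Y)$. No three rows of $X$ miss the same column of $\oY$, since there is no row barrier. So we can choose $\lambda:[4]\to\oY$, taking no value three times, such that each $x_i$ is complete to $\oY-\lambda(i)$. Similarly, choose $\mu:[4]\to\oX$, taking no value three times, such that each $y_i$ is complete to $\oX-\mu(i)$. Each of $\lambda$ and $\mu$ is constant on some pair of indices.

If $\lambda$ is constant on a pair not containing $i$, then $(X-x_i)\cup\oY$ spans a copy of $C_4+K_2$. The same holds for $\mu$ and $(Y-y_i)\cup\oX$. So if $\lambda$ and $\mu$ are constant on pairs that intersect, then we take $i$ outside both pairs and add $e_i$. This gives a spanning $2C_4+3K_2$, and we are done. Assume this happens for no choice of $\lambda$ and $\mu$. After relabeling,
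\[
\lambda(1)=\lambda(2)=:b\qquad\text{and}\qquad\mu(3)=\mu(4)=:a,
\]
and neither map is constant on any other pair. If $x_1$ were adjacent to $b$, then we could change $\lambda(1)$ to $\lambda(3)$, contrary to our assumption. So $b$ misses $x_1$, and likewise $x_2$. Hence $b$ has a neighbor in $\oX=\{a,\mu(1),\mu(2)\}$. By the symmetry between 1 and 2, we assume that $b$ is adjacent to $a$ or to $\mu(1)$. We show that the matching $\{x_3\lambda(4),\,ay_2,\,e_4\}$ meets the edge set $M$ of each barrier $(X',Y')$.

Suppose first that $(X',Y')$ does not cross $(X,Y)$, so $|M\cap N|\ge2$. If $M\cap N=\{e_i,e_j\}$, then $\lambda(i)\ne\lambda(j)$ or $\mu(i)\ne\mu(j)$, and Lemma~\ref{complete-lem} gives a 1-factor of $H-M$. If $N\setminus M=\{e_i\}$, then we match $X-x_i$ onto $\oY$ and $Y-y_i$ onto $\oX$; this is possible because neither map takes a value three times. These edges avoid $M$, so with $e_i$ they form a 1-factor of $H-M$. Both outcomes are impossible, so $N\subseteq M$ and $e_4\in M$.

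Suppose instead that the barriers cross. Write $X\cap X'=\{x_i,x_j\}$ and $[4]=\{i,j,p,q\}$. By Lemma~\ref{cross-lem}(2),
\[
X'=\{x_i,x_j,\mu(p),\mu(q)\},\qquad Y'=\{y_p,y_q,\lambda(i),\lambda(j)\},
\]
and $M=\{x_i\lambda(j),\,x_j\lambda(i),\,\mu(p)y_q,\,\mu(q)y_p\}$. In particular, $\{i,j\}\ne\{1,2\}$. If $\{i,j\}=\{3,4\}$, then $x_3\lambda(4)\in M$. Otherwise we may take $\{i,p\}=\{1,2\}$ and $\{j,q\}=\{3,4\}$. Now $b=\lambda(i)$ is adjacent to neither $a=\mu(q)$ nor $\mu(p)$. So $p=2$, and $ay_2\in M$.
\end{proof}

\begin{lem}\label{pair-lem}
Let $H$ and $H'$ be $(7,3)$-bigraphs, each with a 1-factor. Suppose that no edge is forced in both, and that they are not both exceptional. Then some 1-factor of $H$ is edge-disjoint from some 1-factor of $H'$.
\end{lem}
\begin{proof}
Suppose not. Then each guard of either bigraph meets every 1-factor of the other. If $H$ has a guard of size at most 2, then some block of $H'$ has 1 or 2 edges. Let $e$ be one of them. By Lemma~\ref{small-lem}, it is a guard of $H'$, so it is forced in $H$. By the same lemma it is a guard of $H$, so it is also forced in $H'$, a contradiction.

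So, by symmetry, each bigraph satisfies (ii) or (iii) of Lemma~\ref{guard-lem}. Thus each has a guard that is a matching of size 3. This matching contains all edges of some block of the other bigraph, which is therefore a barrier with at most 3 edges. Hence neither bigraph satisfies (iii), so both are exceptional, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{triangle-lem}]
Rename the colors at $v$ so that $\sigma_{uv}$ is the identity. Given a 1-factor $M_w$ of $H_w$, let $H'_u:=H_u-\sigma_{wu}(M_w)$ and $H'_v:=H_v-\sigma_{wv}(M_w)$. These are $(7,3)$-bigraphs. It suffices to choose $M_w$ with $Z\not\subseteq M_w$ so that they satisfy the hypotheses of Lemma~\ref{pair-lem}. We use two observations, which also hold for $v$. A block with at most one edge in $H'_u$ is square, so it is thin in $H_u$. And if 10 vertices show that $H'_u$ is exceptional, then they are thin in $H_u$.

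To \emph{protect} an edge $e$ of $H_u$, we delete $\sigma_{uw}(e)$ from $H_w$; this ensures that $e\in E(H'_u)$. We protect edges of $H_v$ in the same way. By Lemma~\ref{forced-lem}(2), we can do the following twice in succession while keeping a 1-factor in $H_w$: name a set of at least two edges, and protect some edge of that set. By the same lemma, we can then choose $M_w$ to omit an edge of $Z$. It remains to name the sets.

\textbf{Case 1: Both $H_u$ and $H_v$ have thin sets of size 10.}
By Lemma~\ref{thin-lem}, they have no other thin sets. So $H'_u$ and $H'_v$ have 1-factors and have no forced edges. Take a cycle in the 2-regular graph induced by the thin set of $H_u$, and protect an edge from each of the two 1-factors of this cycle. Now $\sigma_{wu}(M_w)$ contains neither 1-factor, so some vertex keeps both of its edges on the cycle. Thus $H'_u$ is not exceptional.

In the remaining cases we assume that Case 1 fails, so $H'_u$ and $H'_v$ cannot both be exceptional.

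\textbf{Case 2: One of the bigraphs, say $H_u$, has a square block with 4 edges.}
This block is the only thin set of $H_u$. Protect one of its edges, $e$. Now $H'_u$ has a 1-factor, and no edge other than $e$ is forced in it. So we need only ensure that $H'_v-e$ has a 1-factor. A block with no edge in $H'_v-e$ is a thin square block of $H_v$ with at most 4 edges besides $e$. By Lemma~\ref{thin-lem}, $H_v$ has at most one block of this kind. If it exists, then it has at least 3 edges besides $e$, and we protect one of them.

\textbf{Case 3: Neither bigraph has a square block with 4 edges.}
Now both $H'_u$ and $H'_v$ have 1-factors. There are at most two thin square blocks in $H_u$. Each has 5 edges, so it contains at most one matching of size 4. Protect an edge of each such matching. Each of these blocks keeps at least 2 edges, so $H'_u$ has no forced edge.
\end{proof}

\section{Open Problems}
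\label{open-sec}

\begin{enumerate}
\item Is the maximum of $\chisc$ over planar graphs 6 or 7? The conjecture of~\cite{CvBCK} predicts 6. Our argument does not reach this value, because the analogue of Lemma~\ref{triangle-lem} fails for 6-covers, even when all three bigraphs have minimum degree 3. To see this, let $H_u=H_v=H_w=2K_{3,3}$. Put the identity on two edges of the triangle, and on the third put a transposition of two colors in the same copy of $K_{3,3}$. Disjoint 1-factors of $K_{3,3}$ have equal parity, so there is no packing.

\item Is the maximum of $\chisl$ over planar graphs 5, 6, or 7? Example~\ref{lower-ex} chooses permutations freely, so it gives no lower bound for list packing.

\item Is $\chisc(G)\le7$ whenever $G$ has maximum average degree less than 6, or at least whenever $G$ has arboricity at most 3? See~\cite{CCvBZ2} for both questions. We used planarity to find triangles and to identify vertices.
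\end{enumerate}

\end{document}
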